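# Isoperimetric Pentagonal Tilings without Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Cairo and Prismatic pentagons minimize perimeter among all tilings of the plane by unit-area polygons with at most five sides, convex or not, as conjectured by Chung et al. They remain minimizing when shared sides are allowed to curve.

## 1. Introduction

The regular hexagonal honeycomb has the least perimeter of any division of the plane into unit areas. Fejes Tóth proved this for convex cells in 1943, and Hales [H] removed the convexity hypothesis in 2001. For pentagons, Chung et al. [C1, Thm. 3.5] took the first of these two steps. They showed that among tilings by unit-area *convex* polygons with at most five sides, the best use Cairo and Prismatic pentagons, of perimeter $2\sqrt{2+\sqrt3}\approx3.86$. They conjectured that convexity is not needed. Our main Theorem 3.7 proves their conjecture. The tiles may all have different shapes and need not meet edge to edge. The theorem also allows any side shared by two tiles to be an arbitrary rectifiable arc, and it shows that in a minimizing tiling almost all tiles are nearly Cairo or Prismatic.

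The difficulty is that a nonconvex pentagon can have perimeter barely above 4, and a few such tiles might make room for many nearly regular pentagons, of perimeter about 3.81. Chung et al. [C2, Prop. 2.11] showed that a counterexample on a torus would need more than 2.6 convex tiles for each nonconvex one. The closest work is by Ghang, Martin, and Waruhiu [GMW], who excluded several families of edge-to-edge competitors. These include tilings of flat tori by one convex pentagon together with nonconvex quadrilaterals, or together with one pentagon having two reflex angles. They left the general case open, and we know of no later solution. Curved sides were treated in [C1, Rmk. 3.6] for edge-to-edge tilings by congruent copies of one tile.

To handle curved sides we use an inequality (Prop. 3.1) that we have not seen elsewhere:

*Let a closed curve of length $L$ have an inscribed polygon of perimeter $\ell$ and signed area $A$, and let $Y$ be the sum of the absolute values of the signed areas between its arcs and their chords. Then for $0\le\theta\le1$,*
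$$L^2\ge(1-\theta^2)\ell^2+4\pi\theta^2A+4\pi\theta Y.$$

The proof of the theorem is a discharging argument. We assign a weight to every angle, in such a way that the weights around a vertex are always at least what Euler's formula requires (Lemma 3.3). We then show that every closed pentagon, even a self-intersecting one, has enough perimeter to pay for its weights (Lemma 3.5). Proposition 3.1 carries this estimate over to curved tiles (Prop. 3.6), and summing over the tiles gives the theorem.

Several ingredients are borrowed. The use of Euler's formula together with Lindelöf's cotangent bound comes from [C1]. Two values of our weight reflect a count in [GMW, §2]: a vertex has room for at most three angles greater than $\pi/2$, and for at most one more beside a reflex angle. Replacing sides by chords, truncating the areas between them, and reflecting inward arcs are ideas of Hales [H, §§4–6].

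## 2. Tilings

**2.1. Definitions.** A *tile* is a closed region of unit area bounded by a rectifiable Jordan curve, with $n$ distinct marked boundary points, $2\le n\le5$. These *corners* cut the boundary into $n$ *sides*. A side is *curved* if it is not a line segment.

A *pentagonal tiling* is a locally finite covering of the plane by tiles with disjoint interiors, in which each curved side of a tile is also a side of a second tile. Nothing is required of straight sides. The definition thus includes all tilings by unit-area polygons with at most five sides, and all edge-to-edge tilings by unit-area curvilinear polygons with at most five edges.

Let $D_R$ be the closed disc of radius $R$ about the origin. Let $P(R)$ be the length of the union of the tile boundaries inside $D_R$. As in [C1], the *perimeter ratio* is $\limsup_{R\to\infty}P(R)/\pi R^2$.

Local finiteness is no real restriction. If infinitely many tiles meet $D_R$, then the boundaries of all but finitely many cross $D_{R+1}\setminus D_R$. Only countably many points lie on three tiles, so $P(R+1)=\infty$.

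The *Cairo* and *Prismatic* pentagons are the two unit-area pentagons with an inscribed circle and angles $\pi/2,\pi/2,2\pi/3,2\pi/3,2\pi/3$. The right angles are adjacent in the Prismatic pentagon and not in the Cairo. Both tile the plane [C1], and both have perimeter $2\lambda$, where
$$\lambda=\sqrt{2+\sqrt3}=1.93185\ldots.$$
A tile is *$\varepsilon$-good* if its boundary is within Hausdorff distance $\varepsilon$ of the boundary of some Cairo or Prismatic pentagon.

**2.2. Definitions.** A *closed polygon* is a cyclic sequence of points, with consecutive points distinct, joined by segments. It may cross itself. Its *angle* $\alpha\in(0,2\pi]$ at a vertex is measured counterclockwise from the direction of the next vertex to the direction of the previous one. Its *turning number* is the integer $\rho$ given by $\sum(\pi-\alpha_i)=2\pi\rho$. A simple polygon has $\rho=\pm1$, and a closed polygon with $\rho=1$ and all angles at most $\pi$ is convex.

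The *signed area* of a closed curve is $\frac12\oint(x\,dy-y\,dx)$. The *bulge* of an oriented arc is the signed area of the closed curve that follows the arc and returns along its chord. Reversing the arc changes the sign of the bulge.

We orient the boundary of each tile counterclockwise. Its corners, taken in order, form its *chord polygon*. If the chord polygon has signed area $A$ and the sides have bulges $x_i$, then $A+\sum x_i=1$.

A *vertex* of a tiling is a corner of some tile. The vertices cut the tile boundaries into *edges*. A vertex in the interior of a side of some tile is a *T-vertex*.

**Proposition 2.3.** *In a pentagonal tiling, the vertices and edges form a plane graph, and every edge borders exactly two tiles. A T-vertex is interior to exactly one side, which is straight, and the angles of the chord polygons there sum to an odd multiple of $\pi$. At any other vertex there are at least two such angles, and they sum to a multiple of $2\pi$.*

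*Proof.* Let $z$ be interior to a side of a tile. If the side is curved, the two tiles sharing it fill a neighborhood of $z$, so $z$ is not a vertex. If the side is straight, the tile fills a half-disc about $z$. The other half-disc is then filled either by one tile with a straight side through $z$, or by tiles that all have corners at $z$. This proves the statements about edges and sides.

List the edges at a vertex $v$ counterclockwise; there are at least two. Let $\phi_i$ be the direction from $v$ to the other endpoint of the $i$th edge. Each edge is either a whole curved side or part of a straight side. So if the tile between the $i$th edge and the next has a corner at $v$, the angle of its chord polygon is $\phi_{i+1}-\phi_i$ modulo $2\pi$. If it has no corner at $v$, this difference is $\pi$. The differences sum to $0$ modulo $2\pi$. ∎

**Remark 2.4.** Some matching condition on curved sides is necessary. Without it, a regular hexagon with five of its vertices marked would count as a tile with one bent side, and the honeycomb would be a pentagonal tiling.

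## 3. Isoperimetric Pentagonal Tilings

We use three classical inequalities. First, a closed rectifiable curve of length $L$ and signed area $A$, simple or not, satisfies $L^2\ge4\pi A$ (see [F, 4.5.14]).

Second, Lindelöf's theorem (see [C1, Prop. 3.1], [GMW, §2]) says that a convex polygon with perimeter $\ell$, area $A$, and angles $0<\alpha_i\le\pi$ satisfies
$$\ell^2/4A\ge\sum\cot(\alpha_i/2),\tag{1}$$
with equality only if it is circumscribed about a circle. In particular, $\ell^2/4A\ge3\sqrt3$ for triangles.

Third, a closed polygon with at most four vertices, simple or not, satisfies
$$16A\le\ell^2.\tag{2}$$
Indeed, if its sides have lengths $s_1,\dots,s_4\ge0$, the two diagonals give $2A\le s_1s_2+s_3s_4$ and $2A\le s_2s_3+s_4s_1$. Hence $4A\le(s_1+s_3)(s_2+s_4)\le\ell^2/4$.

**Proposition 3.1.** *Divide a closed rectifiable curve of length $L$ into arcs with bulges $x_i$, each having distinct endpoints. Suppose the chords form a closed polygon of perimeter $\ell$ and signed area $A$, and let $Y=\sum|x_i|$. Then for $0\le\theta\le1$,*
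$$L^2\ge(1-\theta^2)\ell^2+4\pi\theta^2A+4\pi\theta Y.$$

*Proof.* For $\theta=0$ this says $L\ge\ell$. Otherwise let $k=1/\theta\ge1$. Reflect each arc of negative bulge across its chord. Then stretch every arc by the factor $k$ perpendicular to its chord, keeping the chord fixed. The new closed curve has signed area $A+kY$.

Parametrize the original curve by arclength, and let $c(s)$ be the component of the unit tangent along the chord of the current arc. Then $\int c\,ds=\ell$, so $L\int c^2\,ds\ge\ell^2$. The new curve has speed $\sqrt{k^2-(k^2-1)c^2}$. By Cauchy–Schwarz, the square of its length is at most
$$L\int\big(k^2-(k^2-1)c^2\big)\,ds\le k^2L^2-(k^2-1)\ell^2.$$
By the isoperimetric inequality, the right side is at least $4\pi(A+kY)$. Divide by $k^2$. ∎

**3.2. Definitions.** Fix the constants
$$\mu=\frac6\pi\Big(1-\frac1{\sqrt3}\Big)\approx.8072,\qquad a=1-\mu\approx.1928,\qquad b=\mu-\frac23\approx.1405,$$
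$$m=.023,\qquad K=7m.$$
Let $y(\alpha)=\max\{a(\pi/2-\alpha),\ b(\alpha-2\pi/3),\ -m\}$, and define
$$w(\alpha)=\begin{cases}\min\{3m,\,y(\alpha)\},&0<\alpha\le\pi,\\ m,&\pi<\alpha<5\pi/3,\\ -3m,&5\pi/3\le\alpha\le2\pi.\end{cases}$$
On $(0,\pi]$, the function $w$ is negative exactly on $(\pi/2,2\pi/3)$. Since $a\pi/6>b\pi/6>3m$, it equals $3m$ on $(0,\pi/3]$ and on $[5\pi/6,\pi]$.

The *weight* of an angle is
$$u(\alpha)=w(\alpha)+K\alpha/2\pi.$$
Checking the three ranges gives $0\le u\le41m/6$. The *charge* of a closed $n$-gon with turning number $\rho$ is
$$\eta=\sum u(\alpha_i)-K\Big(\frac n2-1\Big)=\sum w(\alpha_i)+K(1-\rho).\tag{3}$$
For $n\le5$, the first expression gives $-3K/2\le\eta\le71m/3$. Hence
$$|\eta|<.55.\tag{4}$$
The Cairo and Prismatic pentagons have charge $0$.

**3.3. Lemma.** *If two or more angles in $(0,2\pi]$ sum to a multiple of $2\pi$, their total weight is at least $K$. If one or more sum to an odd multiple of $\pi$, their total weight is at least $K/2$.*

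*Proof.* The second statement follows from the first by listing each angle twice. For the first, let $\alpha_1,\dots,\alpha_d$ have sum $2\pi j$. We must show that
$$\sum w(\alpha_i)\ge-7m(j-1).$$

Suppose $j\ge2$. Let $q(\alpha)$ be the number of positive multiples of $\pi/2$ strictly less than $\alpha$. Then $w\ge-mq$ and $\sum q(\alpha_i)<4j$. Therefore $\sum w(\alpha_i)\ge-(4j-1)m\ge-7m(j-1)$.

Suppose $j=1$. There are four cases.

- Some angle is at least $5\pi/3$. The other angles are then at most $\pi/3$, and each contributes $3m$.
- Some angle lies in $(\pi,5\pi/3)$. It contributes $m$, and at most one other angle exceeds $\pi/2$.
- All angles are at most $\pi$, and one contributes $3m$. At most three angles exceed $\pi/2$, and each of them contributes at least $-m$.
- All angles are at most $\pi$, and $w=y$ at each. If $d\ge4$, the sum is at least $a(d\pi/2-2\pi)\ge0$. If $d\le3$, it is at least $b(2\pi-2\pi d/3)\ge0$.

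In each case $\sum w(\alpha_i)\ge0$. ∎

**3.4. Lemma.** *For $0<\alpha\le\pi$, the function $g(\alpha)=\cot(\alpha/2)-1+\mu(\alpha-\pi/2)$ satisfies*
$$g\ge w+w^2,$$
*with equality only at $\pi/2$ and $2\pi/3$.*

*Proof.* The function $g$ vanishes at $\pi/2$ and $2\pi/3$, with slopes $-a$ and $b$. Its second derivative $\frac12\csc^2(\alpha/2)\cot(\alpha/2)$ is nonnegative and decreasing, and exceeds $.14$ at $5\pi/6$. So for $\alpha\le5\pi/6$,
$$g(\alpha)\ge a(\pi/2-\alpha)+.07(\pi/2-\alpha)^2,\qquad g(\alpha)\ge b(\alpha-2\pi/3)+.07(\alpha-2\pi/3)^2.$$
The minimum of $g$ occurs where $\cot(\alpha/2)=\sqrt{2\mu-1}$, at $\alpha\approx1.8120$. Its value is $-.0214\ldots>-m+m^2$.

Since $b^2<a^2<.07$, these three bounds give $g\ge y+y^2\ge w+w^2$ on $(0,5\pi/6]$, with strict inequality except at $\pi/2$ and $2\pi/3$. On $[5\pi/6,\pi]$, the function $g$ increases while $w$ is constant. ∎

**3.5. Lemma.** *Let $Q$ be a closed polygon with at most five vertices, perimeter $\ell$, signed area $A>0$, and charge $\eta$. Put $S=\ell^2/4A$. Then*
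$$\sigma:=S-\lambda^2-\eta-\eta^2/5\ge0.$$
*If $\sigma\to0$ along a sequence of such polygons, then eventually they are convex pentagons, and the distance from each angle to $\{\pi/2,2\pi/3\}$ tends to $0$.*

*Proof.* Inserting a vertex in the middle of a side leaves $S$ unchanged and raises $\eta$ by $w(\pi)=3m$. By (4), this lowers $\sigma$. So we may assume that $Q$ has five vertices $p_0,\dots,p_4$, with angles $\alpha_0,\dots,\alpha_4$.

If all the angles are at most $\pi$, then $\rho$ is $1$ or $2$. This leaves three cases.

*Case 1: all angles are at most $\pi$ and $\rho=1$.* Then $Q$ is convex, $\sum\alpha_i=3\pi$, and $\eta=\sum w(\alpha_i)$. Since $5-\mu\pi/2=\lambda^2$, inequality (1) says that $S-\lambda^2\ge\sum g(\alpha_i)$. Also $\eta^2/5\le\sum w(\alpha_i)^2$. By Lemma 3.4,
$$\sigma\ge\sum(g-w-w^2)(\alpha_i)\ge0.\tag{5}$$

*Case 2: all angles are at most $\pi$ and $\rho=2$.* Then $Q$ is not simple, so two nonadjacent sides meet. Cutting at a common point splits $Q$ into a closed triangle and a closed quadrilateral, possibly degenerate. Their perimeters add to $\ell$ and their signed areas add to $A$. By (2), $S\ge4>\lambda^2+.267$. By (3), $\eta\le15m-K=.184$. Hence $\sigma>.01$.

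*Case 3: some angle, say $\alpha_0$, exceeds $\pi$.* Deleting a vertex whose angle is at least $\pi$ does not increase the perimeter or decrease the signed area. Delete $p_0$ to obtain $Q'=p_1p_2p_3p_4$.

If $p_1=p_4$, or if $Q'$ has an angle of at least $\pi$, we can pass to a triangle. Then $S\ge3\sqrt3$, and $\sigma>.01$ by (4).

Otherwise $Q'$ has turning number $1$ and is a convex quadrilateral, with angles $\beta_1,\dots,\beta_4<\pi$. By (1),
$$S\ge4+H,\qquad\text{where}\quad H=\sum h(\beta_i),\quad h(\beta)=\cot(\beta/2)-1+\beta-\pi/2.$$
The function $h$ is convex, with minimum value $0$ at $\pi/2$. We claim that
$$w(\beta)\le m+.9h(\beta)\ \text{ for }0<\beta<\pi,\qquad 4m\le.9h(\beta)\ \text{ for }0<\beta\le\pi/3.\tag{6}$$
For $\beta=\pi/2-t\le\pi/2$ we have $h''\ge1$. Thus $h\ge t^2/2$, and
$$w\le at\le.45t^2+a^2/1.8\le.9h+m.$$
On $[\pi/2,2\pi/3]$ we have $w\le0$. Beyond $2\pi/3$ we have $w\le3m$ and $h\ge h(2\pi/3)>.1$. Finally, $h(\pi/3)>.2$. This proves (6).

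The point $p_0$ lies on the line $p_4p_1$ or on the same side of it as $Q'$. Let $\gamma_1,\gamma_4\in[0,\pi]$ be the angles of the triangle $p_4p_1p_0$ at $p_1$ and $p_4$. Then
$$\alpha_0=\pi+\gamma_1+\gamma_4,\qquad\alpha_2=\beta_2,\qquad\alpha_3=\beta_3,\qquad\alpha_i\equiv\beta_i-\gamma_i\pmod{2\pi}\quad(i=1,4).$$
If both $\gamma_1\ge\beta_1$ and $\gamma_4\ge\beta_4$, then the triangle contains $Q'$, which forces $A\le0$. So by symmetry we may assume that $\gamma_4<\beta_4$.

If also $\gamma_1<\beta_1$, then $\rho=1$. Using $w(\alpha_0)\le m$, the bound $w\le3m$ at $\alpha_1$ and $\alpha_4$, and (6) at $\beta_2$ and $\beta_3$, we get
$$\eta\le9m+.9H.$$

If instead $\gamma_1\ge\beta_1$, then $\alpha_1=2\pi+\beta_1-\gamma_1>\pi$ and $\rho=0$. Moreover $\alpha_0+\alpha_1\ge3\pi+\beta_1$. When $\beta_1\ge\pi/3$, one of $\alpha_0,\alpha_1$ is at least $5\pi/3$, so $w(\alpha_0)+w(\alpha_1)\le-2m$. When $\beta_1<\pi/3$, (6) gives $w(\alpha_0)+w(\alpha_1)\le2m\le-2m+.9h(\beta_1)$. In both situations, adding $w(\alpha_4)$, $w(\beta_2)$, $w(\beta_3)$, and $K$ gives
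$$\eta\le-2m+3m+2m+7m+.9H=10m+.9H.$$

So $\eta\le10m+.9H$ whether or not $\gamma_1<\beta_1$. By (4),
$$\eta+\eta^2/5\le1.11\max\{\eta,0\}\le.2553+H.$$
Since $S-\lambda^2>.267+H$, again $\sigma>.01$.

This proves $\sigma\ge0$. If $\sigma\to0$, then eventually Case 1 holds. The function $g-w-w^2$ is continuous on $(0,\pi]$, tends to infinity at $0$, and vanishes only at $\pi/2$ and $2\pi/3$. So (5) gives the statement about angles. In particular, eventually no vertices of angle $\pi$ had to be inserted. ∎

For a tile $T$ whose sides have bulges $x_i$, let $L(T)$ be its perimeter and $\eta(T)$ the charge of its chord polygon. Let
$$\tau(T)=\sum\max\{-1/3,\min\{x_i,1/3\}\}.$$

**Proposition 3.6.** *Every tile satisfies*
$$\delta(T):=L(T)+\lambda\tau(T)-\eta(T)/\lambda-2\lambda\ge0.$$
*For each $\varepsilon>0$ there is a $\delta_0>0$ such that every tile with $\delta(T)<\delta_0$ is $\varepsilon$-good.*

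*Proof.* Let $\ell$ and $A$ be the perimeter and signed area of the chord polygon. Put
$$X_\pm=\sum\max\{\pm x_i,0\},\qquad X=X_+-X_-=1-A.$$

*Case 1: $X_+\ge1/3$ or $X_-\ge3/4$.* Let $Z=\min\{X_-,5/3\}$. There are at most five sides, so $\tau\ge\min\{X_+,1/3\}-Z$. Proposition 3.1 with $\theta=1$ gives $L^2\ge4\pi(1+2X_-)$. Therefore
$$L+\lambda\tau\ge\varphi(Z)+\lambda\min\{X_+,1/3\},\qquad\text{where}\quad\varphi(Z)=2\sqrt{\pi(1+2Z)}-\lambda Z.$$
The function $\varphi$ is concave, and
$$\varphi(0)=3.5449\ldots,\qquad\varphi(3/4)=4.1561\ldots,\qquad\varphi(5/3)=4.1595\ldots.$$
If $X_+\ge1/3$, then $L+\lambda\tau\ge\varphi(0)+\lambda/3>4.18$. If $X_-\ge3/4$, then $L+\lambda\tau>4.156$. By (4), $2\lambda+\eta/\lambda<4.149$. Hence $\delta>.007$.

*Case 2: $X_+<1/3$ and $X_-<3/4$.* Now $\tau\ge X$, $|X|<3/4$, and $2/3<A<7/4$. Thus
$$\delta\ge L-2B,\qquad\text{where}\quad B=\lambda-\frac{\lambda X}2+\frac\eta{2\lambda}>0.$$
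Since $1-X/2=A+X/2$,
$$B^2=(\lambda^2+\eta)A+\frac{\lambda^2X^2}4+\frac{\eta X}2+\frac{\eta^2}{4\lambda^2}.$$
By Lemma 3.5, $\ell^2/4=(S_1+\sigma)A$, where $S_1=\lambda^2+\eta+\eta^2/5$ and $\sigma\ge0$. Apply Proposition 3.1 with $\theta=|X|\le Y$:
$$L^2/4\ge(1-X^2)(S_1+\sigma)A+\pi X^2A+\pi X^2.$$
Subtracting $B^2$ gives
$$L^2/4-B^2\ge c_1X^2-\frac{\eta X}2+c_2\eta^2+(1-X^2)A\sigma,\tag{7}$$
where
$$c_1=\pi-\frac{\lambda^2}4-(S_1-\pi)A,\qquad c_2=\frac A5-\frac1{4\lambda^2}>.066.$$

We have $\pi-\lambda^2/4>2.208$, and $S_1-\pi<1.201$ by (4). Hence $c_1>.1$. If $\eta X\le0$, the first three terms on the right of (7) therefore total at least $.1X^2+.066\eta^2$.

If $\eta X>0$, then either $X>0$ and $A<1$, or $\eta<0$ and $S_1-\pi<.591$. In both situations $c_1>1$, and the three terms total at least $(X-\eta/4)^2+.0035\eta^2$.

Consequently, for some absolute constant $c>0$,
$$L^2/4-B^2\ge c\,(X^2+\eta^2+\sigma).\tag{8}$$
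In particular $L\ge2B$, so $\delta\ge0$.

For the last statement, consider a sequence of tiles with $\delta\to0$. Eventually Case 2 holds, and $L-2B\to0$. By (8), the quantities $X$, $\eta$, and $\sigma$ tend to $0$. Hence $A\to1$, and both $L$ and $\ell$ tend to $2\lambda$.

By Lemma 3.5, the chord polygons are eventually convex pentagons. After translations, a subsequence converges to a convex polygon of area $1$ and perimeter $2\lambda<4$. By (2), no side collapses in the limit. The limiting angles lie in $\{\pi/2,2\pi/3\}$ and sum to $3\pi$, so exactly two are right angles. Equality then holds in (1), and the limit is Cairo or Prismatic. Since $L-\ell\to0$, each side converges to the limit of its chord. Thus every sequence with $\delta\to0$ contains $\varepsilon$-good tiles, which proves the statement. ∎

**Theorem 3.7.** *Every pentagonal tiling satisfies*
$$P(R)\ge\lambda\pi R^2-100R\qquad\text{for all }R>0.$$
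*Hence tilings by Cairo and Prismatic pentagons, whose perimeter ratio is $\lambda$, minimize perimeter among all pentagonal tilings. In particular, they do so among all tilings by unit-area polygons with at most five sides, convex or not.*

*If a pentagonal tiling has perimeter ratio $\lambda$, then for each $\varepsilon>0$ all but $o(R^2)$ of the tiles in $D_R$ are $\varepsilon$-good. If it is also doubly periodic, or if all its tiles are congruent, then every tile is Cairo or Prismatic.*

*Remarks.* The first inequality shows that the lower bound $\lambda$ holds for the limit inferior as well as the limit superior.

An exceptional set of tiles must be allowed in the second statement, because altering a bounded part of a tiling does not affect the perimeter ratio.

Zhu and Wang [ZW] have determined the eight wallpaper groups of doubly periodic tilings that use both Cairo and Prismatic tiles. By the theorem, their list covers every doubly periodic minimizer with more than one tile shape.

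*Proof of Theorem 3.7.* Let $\nu(r)$ be the number of points in which the circle $\partial D_r$ meets the tile boundaries. Let $\Delta(r)$ be the sum of $\delta(T)$ over the tiles contained in $D_r$. By Proposition 3.6, $\Delta$ is nonnegative and nondecreasing.

Fix $r$ such that $\pi r^2>1$, $\nu(r)$ is finite, and $\partial D_r$ contains no vertex. Let $\mathcal F$ be the family of tiles contained in $D_r$, and let $N$ be their number. Let $M$ be the number of other tiles that meet $D_r$. No tile contains $D_r$, so the boundary of each of these $M$ tiles meets the circle. Therefore
$$M\le2\nu(r),\qquad N\ge\pi r^2-M.$$

We first sum the bulges. Straight sides have bulge $0$, and a curved side shared by two tiles of $\mathcal F$ makes opposite contributions to their values of $\tau$. Every other curved side of a tile of $\mathcal F$ is a side of one of the $M$ tiles. Hence
$$\sum_{\mathcal F}\tau(T)\le5M/3.\tag{9}$$

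We next sum the charges. Let $G$ be the graph of all vertices and edges lying on tiles of $\mathcal F$, with $V$ vertices and $E$ edges. Its bounded faces lie in $D_r$, so they are exactly the interiors of the tiles of $\mathcal F$. Euler's formula gives $V-E+N\ge0$.

Suppose that $T$ has $n_T$ corners and $f_T$ further vertices inside its sides, and that $E_0$ edges border just one tile of $\mathcal F$. Then
$$2E=\sum_{\mathcal F}(n_T+f_T)+E_0.$$
Distribute nonnegative weights to the vertices of $G$ as follows.

- Each corner of a tile of $\mathcal F$ gives its vertex the weight $u(\alpha)$ of its angle in the chord polygon.
- Each tile of $\mathcal F$ gives $K/2$ to each vertex inside one of its sides.
- Each of the $E_0$ edges gives $K/4$ to each of its endpoints.

By (3), the total weight is
$$\sum_{\mathcal F}\eta(T)+K(E-N).$$

At most $5M$ vertices of $G$ are corners of tiles outside $\mathcal F$. We claim that every other vertex $v$ of $G$ receives at least $K$. If $v$ is not a T-vertex, this follows from Proposition 2.3 and Lemma 3.3. If $v$ is a T-vertex, the same results show that its corners give at least $K/2$. The tile with a side passing through $v$ gives another $K/2$ if it belongs to $\mathcal F$. If it does not, the two edges at $v$ along that side give $K/4$ each. This proves the claim, and hence
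$$\sum_{\mathcal F}\eta(T)\ge K(V-5M)-K(E-N)\ge-5KM.\tag{10}$$

Each edge borders two tiles, so (9), (10), and the definition of $\delta$ give
$$2P(r)\ge\sum_{\mathcal F}L(T)\ge2\lambda\pi r^2-\Big(2\lambda+\frac{5\lambda}3+\frac{5K}\lambda\Big)M+\Delta(r).$$
The coefficient in parentheses is less than $8$. Therefore, for almost every $r>0$,
$$P(r)+8\nu(r)\ge\lambda(\pi r^2-1)+\Delta(r)/2.\tag{11}$$
Here the case $\pi r^2<1$ is trivial, since the right side is then negative.

The theorem's inequality is trivial for $R\le8$, so let $R>8$. The length in an annulus is at least the integral of $\nu$ over its radii; that is, $dP\ge\nu\,dr$ as measures. Thus
$$e^{R/8}P(R)=\int_0^Re^{r/8}\,dP+\frac18\int_0^Re^{r/8}P\,dr\ge\frac18\int_0^Re^{r/8}(P+8\nu)\,dr.$$
Substitute (11), and use
$$\frac18\int_0^Re^{(r-R)/8}r^2\,dr=R^2-16R+128(1-e^{-R/8})\ge R^2-16R.$$
Since $16\lambda\pi<97.2$ and $(1-e^{-1})/2>1/4$, we obtain
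$$P(R)\ge\lambda\pi R^2-100R+\Delta(R-8)/4.\tag{12}$$
This proves the inequality. Cairo and Prismatic tiles have perimeter $2\lambda$ and bounded diameter, so any tiling by them has $P(R)=\lambda\pi R^2+O(R)$.

Now suppose that the perimeter ratio is $\lambda$. By (12), $\Delta(R)=o(R^2)$. Each tile that is not $\varepsilon$-good contributes at least $\delta_0$ to $\Delta$, by Proposition 3.6. So $D_R$ contains only $o(R^2)$ such tiles.

If the tiling is doubly periodic or has congruent tiles, then for large $R$ the number of copies of any given tile in $D_R$ is at least a positive constant times $R^2$. Every tile is therefore $\varepsilon$-good for every $\varepsilon$, and so is Cairo or Prismatic. ∎

**Remark 3.8.** The hypothesis of at most five sides cannot be weakened to five sides on average, even for polygons. Tile one half-plane by unit squares and the other by unit-area regular hexagons, and fill a strip between them with unit-area polygons. The average number of sides is five, but the perimeter ratio is
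$$\frac{2+\sqrt[4]{12}}2=1.9306\ldots<\lambda.$$
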